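# A short proof of well-posedness and the critical threshold for Euler alignment with adaptive communication strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvydkoy and Teolis proved local well-posedness, a continuation criterion and a sharp threshold for unidirectional flocks in the Euler alignment system with adaptive communication strength. We derive all three from one ordinary differential equation, solved by Picard's theorem in supremum norms. Sobolev regularity follows from the variational equation and Hölder's inequality. The threshold follows from an explicit formula for the Jacobian. No regularization, energy estimate or commutator estimate is used.

## 1. Introduction

On the torus $\mathbb T^n$, consider

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t w+u_F\cdot\nabla w=0,\qquad u_F=(\rho u)_\phi/\rho_\phi,\\
\partial_tu+u\cdot\nabla u=w\big((\rho u)_\phi-u\rho_\phi\big),
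\end{cases}\tag{1}
$$

where $f_\phi=f*\phi$ and $0\le\phi\in C^\infty(\mathbb T^n)$. The model was proposed in [S24]. For $w\equiv1$ it is the hydrodynamic Cucker–Smale system.

Fix integers $l\ge m\ge k+1$ with $k>n/2$, and data

$$
(\rho_0,w_0,u_0)\in\mathcal H:=H^k\times H^l\times H^m,\qquad \rho_0\ge0,\quad w_0\ge0,\quad (\rho_0)_\phi>0.
$$

A *solution* on $[0,T]$ or $[0,T)$ is a weakly continuous curve in $\mathcal H$ that starts at these data, has $\rho_\phi>0$, and satisfies (1) in distributions. By the compact Sobolev embeddings, $\rho,w,u,\nabla w,\nabla u$ are then continuous in $(t,x)$. By (1), $w$ and $u$ are $C^1$ in $(t,x)$.

We write $\|\cdot\|$ for the supremum norm in space, using the operator norm on matrices. Some statements use the condition

$$
\operatorname{supp}\rho_0=\mathbb T^n\quad\text{or}\quad\min\phi>0.\tag{N}
$$

**Theorem.**

**(a) Existence and uniqueness.** *There are $T^*\in(0,\infty]$ and a solution in $C([0,T^*);\mathcal H)$, with $\rho,w\ge0$, of which every solution is a restriction.*

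**(b) Continuation.** *If $T^*<\infty$, then*

$$
\int_0^{T^*}\Big(\|\min(\operatorname{div}u,0)\|+\|1/\rho_\phi\|\Big)\,dt=\infty.
$$

*Under (N), the second term can be omitted.*

**(c) Threshold.** *Let $u_0$ be everywhere parallel to a fixed unit vector $d$, which is automatic if $n=1$. Then $u$ stays parallel to $d$. Put $e=\operatorname{div}u+w\rho_\phi$, with initial value $e_0$.*

- *If $e_0\ge0$ and (N) holds, then $T^*=\infty$ and $e\ge0$.*
- *If $\min e_0<0$, then $T^*\le1/|\min e_0|$. If (N) also holds, then $\min e(t)\to-\infty$ as $t\uparrow T^*$.*

### Previous results

Shvydkoy and Teolis [ST23] proved this theorem for radially decreasing $\phi$ and $k\ge n/2+2$, with weak continuity in time. Their continuation criterion requires integrability of $\|\nabla u\|+\|1/\rho_\phi\|^{l+1}$, which implies finiteness of the integral in (b). Their threshold theorem assumes $\min\rho_0>0$, which implies (N). Thus the statement above contains their local theorem and their one-dimensional and unidirectional threshold theorems.

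To our knowledge, theirs is the only previous proof for (1). It has five stages:

1. Add viscosity and run a Duhamel contraction, using Sobolev estimates for the quotient $u_F$.
2. Prove energy estimates independent of the viscosity, partly by quotation from [S21].
3. Remove the viscosity with the Aubin–Lions lemma.
4. Control $\rho$ and $\nabla\rho$ to obtain the continuation criterion.
5. For the threshold, bound in turn $e$, $1/\rho$, $\nabla w$ and the transverse derivatives of $u$.

For $w\equiv1$, the threshold is due to Carrillo, Choi, Tadmor and Tan [CCTT] in one dimension, and to Lear and Shvydkoy [LS] for unidirectional flocks. A continuation criterion in terms of the divergence is in [S21]. Lagrangian methods are also established in that case [HKK]. Carrillo, Choi and Tadmor [CCT] solve the Lagrangian system as an ODE in $L^\infty(\rho_0)$ and construct weak Eulerian solutions. Choi and Tadmor [CT] study breakdown through the vanishing of the Jacobian. Our identity (10) is the analogue, in differentiated form, of the first-order equation for trajectories in [L, LLST].

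### What is new

The contribution is the proof for a transported weight, in the full Sobolev class. System (1) has two flows: the flow $X$ of $u$ and the flow $Y$ of $u_F$. They interact through $w_0\circ Y^{-1}\circ X$. When $l=m$, this expression need not be locally Lipschitz in $X\in H^m$, so Picard's theorem does not apply directly in the space of the theorem.

We therefore solve for $(X,\dot X,Y)$ in $C^0\times C^0\times C^1$, where the Lipschitz property is elementary. The higher derivatives then come from a *linear* ODE. The solution can end in only two ways: $\rho_\phi$ vanishes or $\det\nabla X$ vanishes. A surjectivity argument excludes the first under (N), and the determinant is explicit for unidirectional data. This replaces all five stages above. The improvements in the statement are by-products.

Two further ideas are borrowed. That $u_F$ inherits the smoothness of $\phi$ is used in [ST23] and, for particle and kinetic models, in [ST24]. The induction in Section 4 is of the kind used for Sobolev diffeomorphisms [BB, IKT]; we prove what we need.

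Sections 2–5 contain the entire proof. Besides calculus and the Hölder and Sobolev inequalities, they use these textbook facts:

- the Picard–Lindelöf theorem in Banach spaces;
- differentiable dependence on initial data for finite-dimensional ODEs;
- Hadamard's theorem that a proper local $C^1$ diffeomorphism of $\mathbb R^n$ is a diffeomorphism;
- Brouwer's fixed point theorem.

Section 6 is a supplement that recovers the small-data and strong flocking theorems of [ST23]. We do not revisit the conditional $L^2$ alignment and entropy estimates of that paper.

## 2. One ordinary differential equation

We identify functions on $\mathbb T^n$ with periodic functions on $\mathbb R^n$. Let $\mathrm{id}+C^q$ be the set of maps $\Phi$ of $\mathbb R^n$ such that $\Phi-\mathrm{id}$ is periodic and $C^q$. Put

$$
\mathrm{Diff}=\{\Phi\in\mathrm{id}+C^1:\det\nabla\Phi>0\}.
$$

These maps are proper. By Hadamard's theorem they are diffeomorphisms of $\mathbb R^n$, and hence of $\mathbb T^n$. The mean value theorem gives

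$$
\begin{aligned}
\|f\circ\Phi-g\circ\Psi\|&\le\|f-g\|+\|\nabla g\|\,\|\Phi-\Psi\| &&(\Phi,\Psi\in\mathrm{id}+C^0),\\
\|\Phi^{-1}-\Psi^{-1}\|&\le\|(\nabla\Phi)^{-1}\|\,\|\Phi-\Psi\| &&(\Phi,\Psi\in\mathrm{Diff}).
\end{aligned}\tag{2}
$$

For the second line, note that $(\Phi^{-1}-\Psi^{-1})\circ\Psi=\Phi^{-1}\circ\Psi-\Phi^{-1}\circ\Phi$.

To a state $(X,V,Y)\in(\mathrm{id}+C^0)\times C^0\times\mathrm{Diff}$, associate the fields

$$
r(x)=\int_{\mathbb T^n}\phi(x-X(\beta))\rho_0(\beta)\,d\beta,\qquad
j(x)=\int_{\mathbb T^n}\phi(x-X(\beta))V(\beta)\rho_0(\beta)\,d\beta.
$$

These will become $\rho_\phi$ and $(\rho u)_\phi$. The states with $\min r>0$ form an open subset $\mathcal O$ of an affine Banach space. On $\mathcal O$, define

$$
F=j/r,\qquad w=w_0\circ Y^{-1},\qquad s=wr,\qquad b=wj.
$$

Our equation is

$$
\dot X=V,\qquad \dot V=b\circ X-(s\circ X)V,\qquad \dot Y=F\circ Y,\tag{3}
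$$

with initial state $(\mathrm{id},u_0,\mathrm{id})\in\mathcal O$. Put $M=\int\rho_0$ and $K=M\|\phi\|\|w_0\|$, so that $0\le s\le K$ and $\|b\|\le K\|V\|$.

**Lemma 1.** *Equation (3) has a unique maximal solution in $\mathcal O$, on an interval $[0,T_1)$. If $T_1<\infty$, then $\min r(t)\le C(T_1-t)$ for some constant $C$. Under (N), $T_1=\infty$.*

*Proof.* Work in a small neighbourhood of a point of $\mathcal O$, where $1/r$ and $(\nabla Y)^{-1}$ are uniformly bounded. All $x$-derivatives of $r$ and $j$ fall on $\phi$. So $r,j,F$ are bounded Lipschitz functions of the state, with values in $C^2$. Since $w_0\in C^1$, the fields $w,s,b$ are bounded in $C^1$. By (2), they are Lipschitz functions of the state with values in $C^0$.

Apply the first line of (2) to $b\circ X$, $s\circ X$, $F\circ Y$ and $(\nabla F)\circ Y$. It shows that the right side of (3) is locally Lipschitz with values in $C^0\times C^0\times C^1$. Picard's theorem gives the maximal solution.

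Suppose $T_1<\infty$. Since $\|\dot V\|\le2K\|V\|$, both $V$ and $\dot V$ are bounded on $[0,T_1)$. Thus $X,V$ extend to Lipschitz curves on $[0,T_1]$, and so do $r,j$, with values in $C^2$.

If $\min r(T_1)>0$, then $F\in C([0,T_1];C^2)$, and its flow $Y$ extends continuously to $T_1$ in $\mathrm{Diff}$. The state then has a limit in $\mathcal O$, contradicting maximality. Hence $r(T_1,x_0)=0$ for some $x_0$, and $r(t,x_0)\le C(T_1-t)$.

Such a zero is impossible if $\min\phi>0$. Suppose instead that $\operatorname{supp}\rho_0=\mathbb T^n$. The map $X(T_1)=\mathrm{id}+\xi$ is onto, since for each $x$ the bounded continuous map $\beta\mapsto x-\xi(\beta)$ has a fixed point by Brouwer's theorem. As $\phi\not\equiv0$, the function $\phi(x_0-X(T_1,\cdot))$ is positive on a nonempty open set. That set has positive $\rho_0$-mass, so again $r(T_1,x_0)>0$. ∎

## 3. Return to Eulerian variables

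From now on, compositions and inverses are taken in space at fixed time. We write $C_tE$ for continuous functions of time with values in $E$.

On $[0,T_1)$ we have $r,j,F\in C_tC^q$ for every $q$. Therefore the flow $Y$ and its inverse are $C^1$ in $(t,x)$, and all their spatial derivatives are continuous in $(t,x)$. The definitions give

$$
\partial_tw+F\cdot\nabla w=0,\qquad \partial_tr+\operatorname{div}j=0.
$$

Multiply the first equation by $r$, multiply the second by $w$, and add:

$$
\partial_ts+\operatorname{div}b=0.\tag{4}
$$

Now regard $b,s\in C_tC^1$ as known. For each label $\alpha$, the pair $(X,V)(\cdot,\alpha)$ solves the finite-dimensional problem

$$
\dot x=v,\qquad \dot v=b(t,x)-s(t,x)v,\qquad (x,v)(0)=(\alpha,u_0(\alpha)).
$$

Hence $X,V$ are $C^1$ in $(t,\alpha)$ and satisfy the variational equation

$$
\partial_t\nabla X=\nabla V,\qquad \partial_t\nabla V=B\,\nabla X-(s\circ X)\nabla V,\tag{5}
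$$

where

$$
B=(\nabla b)\circ X-V\otimes\big((\nabla s)\circ X\big).
$$

Let $J=\det\nabla X$, and define

$$
T^*=\sup\{T<T_1:\ J>0\text{ on }[0,T]\times\mathbb T^n\}.
$$

Since $J$ is continuous and $J(0,\cdot)=1$, we have $T^*>0$, and

$$
T^*=T_1\quad\text{or}\quad J(T^*,\alpha)=0\text{ for some }\alpha.\tag{6}
$$

**Construction.** For $t<T^*$ we have $X(t)\in\mathrm{Diff}$, and $Z=X^{-1}$ is $C^1$ in $(t,x)$. Set

$$
\rho=(\rho_0/J)\circ Z,\qquad w=w_0\circ Y^{-1},\qquad u=V\circ Z.\tag{7}
$$

Then $\rho,w\ge0$. By a change of variables, the formula for $\rho$ is equivalent to

$$
\int\psi\rho\,dx=\int(\psi\circ X)\rho_0\,d\alpha\qquad\text{for all }\psi\in C^0(\mathbb T^n).\tag{8}
$$

In particular $\rho_\phi=r>0$, $(\rho u)_\phi=j$ and $u_F=F$. Differentiating (8) in time for smooth $\psi$ gives the continuity equation. The equation for $w$ was noted above. Since $\dot V=(\partial_tu+u\cdot\nabla u)\circ X$, the second equation in (3) is the velocity equation. Thus (7) satisfies (1).

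**Uniqueness.** Take any solution on $[0,T]$. Let $X,Y$ be the flows of $u,u_F\in C_tC^1$, and let $V=u\circ X$. Then $X,Y\in C_t\mathrm{Diff}$ and $w\circ Y=w_0$.

For $\chi\in C^1(\mathbb T^n)$, the function $\chi\circ X^{-1}$ is $C^1$ in $(t,x)$ and is annihilated by $\partial_t+u\cdot\nabla$. Testing the continuity equation with it shows that $\int(\chi\circ X^{-1})\rho\,dx$ is constant. This gives (8), so $r=\rho_\phi$ and $j=(\rho u)_\phi$.

Consequently $(X,V,Y)$ is a continuous curve in $\mathcal O$ that satisfies the integral form of (3), with $J>0$. By Lemma 1 it is the curve already constructed. Hence $T<T^*$ and the solution is (7).

## 4. Sobolev regularity

To finish (a), we show that (7) lies in $C([0,T];\mathcal H)$ for each $T<T^*$. We climb from $C^0$ to a Sobolev space through a chain of algebras.

Given an integer $N>n/2$, put $L_0=C^0$ and $L_i=L^{2N/i}$ for $1\le i\le N$. Hölder's inequality on $\mathbb T^n$ gives continuous inclusions and products

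$$
L_{i-1}\subset L_i\subset L^2,\qquad L_i\cdot L_{i'}\subset L_{i+i'}\quad(i+i'\le N).\tag{9}
$$

For $0\le q\le N$, define the Banach space

$$
A_q=\{f:\nabla^if\in L_i\text{ for }0\le i\le q\}.
$$

**Lemma 2.**

1. *Multiplication is continuous on $A_q$, and $A_N=H^N$.*
2. *If $f\in C_tA_q$ and $f>0$, then $1/f\in C_tA_q$.*
3. *Let $q\ge1$ and $\Phi\in C_t\mathrm{Diff}$, with $\nabla\Phi\in C_tA_{q-1}$. If $f\in C_tA_q$, then $f\circ\Phi\in C_tA_q$.*

*Proof.* The product statement follows from the Leibniz rule and (9). Clearly $A_N\subset H^N$. For the converse, Sobolev embedding gives $H^N\subset L_0$. It also gives $H^{N-i}\subset L_i$ for $1\le i\le N$, because

$$
n\Big(\frac12-\frac i{2N}\Big)=\frac n{2N}(N-i)\le N-i.
$$

Next, composition with $\Phi$ preserves $C_tL_i$. This is clear for $i=0$. For $p<\infty$, a change of variables gives

$$
\|g\circ\Phi\|_{L^p}\le\|1/\det\nabla\Phi\|^{1/p}\|g\|_{L^p}.
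$$

Continuity in time follows from this bound and the density of $C^0$ in $L^p$.

Finally, a derivative of order $i$, with $1\le i\le q$, of $1/f$ or of $f\circ\Phi$ is a linear combination of components of

$$
f^{-h-1}\,\nabla^{i_1}f\cdots\nabla^{i_h}f
\qquad\text{or}\qquad
\big((\nabla^hf)\circ\Phi\big)\,\nabla^{i_1}\Phi\cdots\nabla^{i_h}\Phi,
$$

respectively, where $i_\nu\ge1$ and $\sum i_\nu=i$. By (9), both products lie in $C_tL_i$. For the second, the indices add up to $h+\sum(i_\nu-1)=i$.

These formulas are valid for weak derivatives. The first-order chain rule holds for a $C^1$ change of variables, and for $1/f$ when $f$ is bounded below by a positive constant. At each differentiation, (9) puts every partial product and its gradient in $L^2$, so the product rule applies. ∎

**The weight.** Apply Lemma 2(3) with $N=q=l$ and the spatially smooth map $\Phi=Y^{-1}$. It gives $w\in C_tH^l$. Hence $b,s\in C_tH^l\subset C_tH^m$.

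**The flow.** Take $N=m-1$, so that $s,\nabla s,\nabla b\in C_tA_N$. We show by induction that

$$
\nabla X,\nabla V\in C_tA_q\qquad(0\le q\le N).
$$

The case $q=0$ was proved in Section 3. Assume the case $q-1$. Then $V\in C_tA_q$ by (9). By Lemma 2, the coefficients $B$ and $s\circ X$ lie in $C_tA_q$.

Thus (5) is a linear ODE in the Banach space $A_q$, with continuous coefficients and initial value $(I,\nabla u_0)\in A_q$. It has an $A_q$-valued solution on all of $[0,T]$. Evaluating at each $\alpha$ and using finite-dimensional uniqueness identifies this solution with $(\nabla X,\nabla V)$. This completes the induction.

**The velocity.** By Lemma 2(1), (2) and Cramer's rule, $1/J$ and $(\nabla X)^{-1}$ lie in $C_tH^{m-1}$. Since

$$
\nabla Z=(\nabla X)^{-1}\circ Z,
$$

Lemma 2(3) shows that $\nabla Z\in C_tA_{q-1}$ implies $\nabla Z\in C_tA_q$. Starting from $\nabla Z\in C_tA_0$, we obtain $\nabla Z\in C_tH^{m-1}$. Therefore $\nabla u=((\nabla V)\circ Z)\nabla Z\in C_tH^{m-1}$, and $u\in C_tH^m$.

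**The density.** Apply Lemma 2 with $N=q=k\le m-1$. It gives $\rho=(\rho_0/J)\circ Z\in C_tH^k$. This proves (a). ∎

## 5. Continuation and the threshold

**Proof of (b).** Let $T^*<\infty$ and use (6). If $T^*=T_1$, Lemma 1 gives

$$
\|1/\rho_\phi(t)\|\ge\frac1{C(T^*-t)},
$$

which is not integrable. This case does not occur under (N). Otherwise $J(T^*,\alpha)=0$ for some $\alpha$, and Liouville's formula gives

$$
\int_0^t(\operatorname{div}u)(\tau,X(\tau,\alpha))\,d\tau=\log J(t,\alpha)\longrightarrow-\infty\qquad(t\uparrow T^*).
$$

So the first term in (b) is not integrable. ∎

**Proof of (c).** For $\nu\perp d$, equation (3) gives $\|\dot V\cdot\nu\|\le2K\|V\cdot\nu\|$, and $V\cdot\nu$ vanishes initially. So $V$, $X-\mathrm{id}$ and $b$ are parallel to $d$ on $[0,T_1)$. In particular $u$ is parallel to $d$, and

$$
(\nabla X)d=Jd,\qquad d\cdot Bd=(\operatorname{div}b)\circ X-V\cdot\big((\nabla s)\circ X\big).
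$$

Put $\sigma=s\circ X\ge0$. By (4), the last expression equals $-\dot\sigma$. Multiplying (5) by $d$ on both sides therefore gives $\ddot J=-\dot\sigma J-\sigma\dot J$. Since $J(0)=1$ and $\dot J(0)=\operatorname{div}u_0$, we conclude that

$$
\dot J+\sigma J=e_0.\tag{10}
$$

With $S(t,\alpha)=\int_0^t\sigma(\tau,\alpha)\,d\tau\ge0$, the solution is

$$
J(t,\alpha)=\exp(-S(t,\alpha))\Big(1+e_0(\alpha)\int_0^t\exp S(\tau,\alpha)\,d\tau\Big),\qquad t<T_1.\tag{11}
$$

For $t<T^*$, Liouville's formula and (10) also give

$$
e\circ X=\dot J/J+\sigma=e_0/J.
$$

If $e_0\ge0$, then $J>0$ by (11). So $T^*=T_1$ and $e\ge0$. Under (N), $T_1=\infty$.

If $e_0(\alpha)<0$, the bracket in (11) is at most $1-|e_0(\alpha)|t$, so $T^*\le1/|e_0(\alpha)|$. Under (N), (6) then provides a label $\alpha_*$ with $J(T^*,\alpha_*)=0$. Formula (11) forces $e_0(\alpha_*)<0$. Hence $e(t,X(t,\alpha_*))=e_0(\alpha_*)/J(t,\alpha_*)\to-\infty$. ∎

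The theorem is proved.

## 6. Supplement: small data and strong flocking

Assume $\phi\ge c_1>0$ and $w_0\ge w_->0$, and put $\lambda=c_1Mw_-$. Then (N) holds and $s\ge\lambda$.

We state the two results of [ST23] in the form that their proofs use and yield. Those proofs need $w_->0$, and the exponential bounds carry a multiplicative constant. The small-data condition printed there as $\|u_0\|<\varepsilon$ is used as $\|\nabla u_0\|<\varepsilon$. Part (c) shows that a condition on the gradient is necessary.

We first recall the standard alignment argument. With $\bar V=M^{-1}\int V\rho_0$, equation (3) reads

$$
\dot V(\alpha)=\lambda(\bar V-V(\alpha))+\int\kappa(\alpha,\beta)\big(V(\beta)-V(\alpha)\big)\rho_0(\beta)\,d\beta,
$$

where $\kappa=w(X(\alpha))\phi(X(\alpha)-X(\beta))-c_1w_-\ge0$. Let $f=V\cdot\nu$ for a unit vector $\nu$. Evaluating at extremal points gives, for almost every $t$,

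$$
\tfrac d{dt}\max f\le\lambda(\bar V\cdot\nu-\max f),\qquad
\tfrac d{dt}\min f\ge\lambda(\bar V\cdot\nu-\min f).
$$

So the convex hulls of $V(t,\mathbb T^n)$ are nested, and their diameters satisfy $D(t)\le D_0\exp(-\lambda t)$. They shrink to a point $u_\infty$.

**Corollary 3 (small data).** *Put*

$$
\eta=\|\nabla w_0\|\exp\frac{D_0\|\nabla\phi\|}{c_1\lambda},\qquad a=M\big(\eta\|\phi\|+\|w_0\|\|\nabla\phi\|\big).
$$

*If $D_0<\varepsilon^2$ and $\|\nabla u_0\|<\varepsilon<\lambda/(2+a)$, then $T^*=\infty$ and $\|\nabla u\|<2\varepsilon$ for all time.*

The constant $\eta$ is no larger than the one in [ST23], whose barrier argument we follow.

*Proof.* We have

$$
r(x)\nabla F(x)=\int\big(V(\beta)-F(x)\big)\otimes\nabla\phi(x-X(\beta))\,\rho_0(\beta)\,d\beta.
$$

Since $F(x)$ lies in the convex hull of the values of $V$, this gives $\|\nabla F\|\le D\|\nabla\phi\|/c_1$. By Grönwall's inequality for the flow of $F$, $\|\nabla w\|\le\eta$. Similarly,

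$$
B(\alpha)=\int\big(V(\beta)-V(\alpha)\big)\otimes\nabla_x\big[w(x)\phi(x-X(\beta))\big]_{x=X(\alpha)}\,\rho_0(\beta)\,d\beta,
$$

so $\|B\|\le aD\le a\varepsilon^2$.

By (5), the matrix $G=(\nabla u)\circ X=\nabla V(\nabla X)^{-1}$ satisfies $\dot G+(s\circ X)G=B-G^2$. As long as $\|G\|\le2\varepsilon$, variation of constants gives

$$
\|G\|\le\max\{\varepsilon,(a+4)\varepsilon^2/\lambda\}<2\varepsilon.
$$

By continuity this bound holds on $[0,T^*)$, and (b) gives $T^*=\infty$. ∎

**Corollary 4 (strong flocking).** *Let $k>n/2+1$, let $u_0$ be unidirectional, and let $\min e_0>0$. Then $T^*=\infty$, and there is a continuous $\rho_\infty$ such that, for each $0<\delta<\lambda$,*

$$
\|u(t)-u_\infty\|_{C^2}+\|\rho(t)-\rho_\infty(\cdot-tu_\infty)\|\le C_\delta\exp(-\delta t).
$$

The case $n=1$ is the result of [ST23].

*Proof.* Global existence follows from (c), and (10) gives $J\ge\min\{1,\min e_0/K\}$. By Galilean invariance, assume $u_\infty=0$. Implied constants below do not depend on $t$.

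We have $r\ge c_1M$, $\|r\|_{C^2}\lesssim1$ and

$$
\|V\|+\|j\|_{C^2}+\|F\|_{C^2}\lesssim\exp(-\lambda t).
$$

Grönwall's inequality bounds $\nabla Y$, $(\nabla Y)^{-1}$ and $\nabla^2Y$ uniformly. Since $w_0\in C^2$, it follows that $\|s\|_{C^2}\lesssim1$ and $\|b\|_{C^2}\lesssim\exp(-\lambda t)$.

Suppose that a pair $P,Q$ with bounded initial values satisfies

$$
\dot P=Q,\qquad|\dot Q+(s\circ X)Q|\lesssim\exp(-\delta t)(1+|P|).\tag{12}
$$

Then $E=1+|P|+|Q|/\lambda$ obeys $\dot E\lesssim\exp(-\delta t)E$ almost everywhere. So $P$ is bounded, and variation of constants gives $|Q|\lesssim\exp(-\delta t)$.

By (5), the pair $(\nabla X,\nabla V)$ satisfies (12). Now differentiate (5) in $\alpha$. The additional terms $(\nabla B)\nabla X$ and $\nabla(s\circ X)\nabla V$ are $O(\exp(-\delta t))$ by the bounds just obtained. Hence $(\nabla^2X,\nabla^2V)$ also satisfies (12).

The lower bound on $J$ now bounds $\nabla Z$ and $\nabla^2Z$. From (7) we get $\|u\|_{C^2}\lesssim\exp(-\delta t)$ and $\|\rho\|_{C^1}\lesssim1$. Thus $\|\partial_t\rho\|=\|\operatorname{div}(\rho u)\|\lesssim\exp(-\delta t)$, and integration in time finishes the proof. ∎
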